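\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Vlasov-Poisson with nondecaying density]
{A global result for the Vlasov-Poisson system in the plane with nondecaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35Q83, 82D10, 85A05}
\keywords{Kinetic theory, Infinite mass, Global existence}

\begin{abstract}
Assuming that the initial distribution and the initial velocities are bounded, and that the mean density over large discs approaches the background density uniformly at some power rate, we show that the Vlasov-Poisson system in the plane has a global solution, unique up to a change of frame. No decay or periodicity is required. The force is unscreened and may be repulsive or attractive. We also bound the influence of distant data on the solution.
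\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
\noindent We study the Vlasov-Poisson system for collisionless matter filling all of $\R^d$,
\begin{equation*}
(VP)\quad\left\{
\begin{matrix}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0\\
\dv E=\sigma(\rho-1),\quad \curl E=0,\quad \rho=\int f\,dv\\
f|_{t=0}=f^0.
\end{matrix}
\right.
\end{equation*}
For $\sigma=1$ the system describes electrons in a uniform neutralizing background. For $\sigma=-1$ it describes a self-gravitating medium of mean density one. Our question is whether such a medium has a well-defined evolution for all time when its fluctuations neither decay at infinity nor repeat periodically. There are two obstacles. The integral defining the force diverges, and the infinite total energy does not prevent an unlimited amount of energy from reaching a bounded region in finite time.

For finite mass, global existence is due to Ukai and Okabe \cite{UO} when $d=2$, and to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sch1}, and Lions and Perthame \cite{LP} when $d=3$. Loeper \cite{Lo} proves uniqueness of solutions with bounded density. Periodic data are treated in \cite{BR} and, in a cosmological setting, in \cite{RR}. Those arguments rely on the finite energy of a period cell.

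The known global results with infinite mass and no periodicity restrict either the data or the force. For the Coulomb force, the density or its difference from a steady background is assumed to decay; see Jabin \cite{Ja}, Caprino, Cavallaro and Marchioro \cite{CCM}, and Schaeffer and Pankavich \cite{Sch2,Pa}. (Local solutions of infinite mass are also constructed in the recent work \cite{BEH}.) Without decay, Caglioti, Caprino, Marchioro and Pulvirenti \cite{CCMP} treat bounded short-range potentials. The result closest to ours is that of Caprino, Marchioro and Pulvirenti \cite{CMP}, who work in the plane with a screened repulsive potential, which has the Coulomb singularity but decays exponentially.

In this paper we treat the unscreened force in the plane, with either sign. Suppose that $0\leq f^0\leq M$, that $f^0$ vanishes for $|v|>M$, and that for some $\alpha<1$,
\begin{equation}\label{neutral}
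\sup_{x}\left|\frac{1}{|B(x,r)|}\int_{B(x,r)}\rho^0-1\right|\leq Mr^{\alpha-1}\qquad\text{for all }r\geq1.
\end{equation}
We prove that $(VP)$ then has a global solution whose density is bounded on every finite time interval, and that this solution is unique up to an acceleration of the frame (see Theorem \ref{main}, which also allows a growing mean velocity). To our knowledge this is the first global result for $(VP)$ with $d\geq2$ for general data with neither decay nor periodicity. When $\alpha=1$ solutions can blow up (Remark \ref{sharp}). For $d\geq3$ we prove uniqueness, local existence and a continuation criterion, but not global existence.

By the divergence theorem, (\ref{neutral}) holds whenever the initial field is bounded. Our class therefore contains the kinetic counterpart of the flows with bounded velocity and vorticity which Serfati \cite{Se} constructs for the Euler equations (see \cite{CK} for growing velocities).

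The strategy comes from Cozzi's proof \cite{Co} of the inviscid limit for nondecaying vorticity. She compares one solution with a frequency truncation of another. The lowest and highest frequencies of the difference are handled by a priori bounds. The $O(n)$ dyadic blocks in between are estimated uniformly, in a homogeneous Besov norm, and summing them costs only a factor $n$. In the same way, we fix a large length $R$, let $n=\log R$, and write
\begin{equation}\label{3terms}
E=E_{0,R^{-2}}+E_{R^{-2},R}+E_{R,\infty},
\end{equation}
where $E_{r_1,r_2}$ contains the wavelengths between $r_1$ and $r_2$. The first term is bounded by means of the density. The last term is unbounded but has small gradient, and we absorb it into a reference fluid driven by a frequency-truncated force. For the middle term we show that, locally, the difference of the two densities is bounded in $\dot B^{-1}_{2,\infty}$ by the $L^2$ distance between particles and fluid (Lemma \ref{besov}). Unlike the $\dot H^{-1}$ estimate of \cite{Lo}, this requires a bound on only one of the densities. The potential energy is then at most $Cn$ times the squared distance, whatever its sign. Because the dynamics is of second order, the energy grows by a factor $e^{C\sqrt n}$, which is smaller than any power of $R$.

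Several other ingredients have known sources. The gain of a square root in second order systems is exploited in \cite{Mi,LaP}. Measuring the energy relative to a smooth flow is Brenier's modulated energy method \cite{Br}. Localizing the energy at the scale that a particle can travel goes back to Fritz and Dobrushin \cite{FD} and is used in \cite{CCMP,CMP}. Finally, we average the force along fast trajectories as in \cite{Pf,Sch1}.

Section \ref{Defs} contains notation and two lemmas on the field and the density. In Section \ref{Props} we prove uniqueness and local existence in every dimension. We state and prove the main theorem in Section \ref{Main}, leaving the energy estimate to Section \ref{KeyProof}.

\section{Some Definitions and Preliminary Lemmas}\label{Defs}
Throughout, $d\geq2$, $\sigma=\pm1$ and $\alpha\in(0,1)$ are fixed, and $\langle x\rangle=1+|x|$. Points of phase space are written $a=(x_a,v_a)$. For $R\geq1$ we set
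\begin{equation*}
h_R(r)=R^{1-\alpha}(R+r)^{\alpha},\qquad
N_R(\rho)=\sup_{x\in\R^d,\ r>0}\frac{\big|\int_{B(x,r)}(\rho-1)\big|}{(R+r)^{d-1}h_R(r)}.
\end{equation*}
The function $h_R$ is increasing, subadditive and $1$-Lipschitz, and
\begin{equation}\label{hprop}
R\leq h_R(r)\leq R+r,\qquad h_1\leq R^{\alpha-1}h_R,\qquad N_R\leq R^{\alpha-1}N_1.
\end{equation}

\begin{definition}
For $M\geq1$, let $\X_M$ be the set of measurable functions $f$ on $\R^{2d}$ such that $0\leq f\leq M$, $N_1(\int f\,dv)\leq M$, and
\begin{equation*}
|v_a-v_{a'}|\leq Mh_1(|x_a-x_{a'}|)\qquad\text{for all }a,a'\in\supp f.
\end{equation*}
\end{definition}
The data described in Section \ref{Intro} belong to $\X_{CM}$. If $f\in\X_M$, its density is at most $CM^{d+1}$.

We decompose into frequencies by means of the heat kernel $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. For a bounded function $\rho$ and $0\leq r_1\leq r_2<\infty$, let
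\begin{equation*}
E_{r_1,r_2}[\rho]=-\sigma\int_{r_1^2}^{r_2^2}\nabla G_s\ast\rho\,ds.
\end{equation*}
This field does not change if a constant is added to $\rho$. Since $\|\nabla^kG_s\|_{L^1}=C_ks^{-k/2}$, we have the Bernstein inequalities
\begin{equation}\label{bern}
\begin{split}
\|E_{r_1,r_2}[\rho]\|_{L^\infty}&\leq Cr_2\|\rho\|_{L^\infty},\\
\|\nabla E_{r_1,r_2}[\rho]\|_{L^\infty}&\leq C\log(r_2/r_1)\|\rho\|_{L^\infty}.
\end{split}
\end{equation}
The low frequencies are controlled by $N_R$.

\begin{lemma}\label{field}
Let $\rho$ be bounded, with $N_1(\rho)<\infty$. There is a unique continuous curl-free field $E[\rho]$ with divergence $\sigma(\rho-1)$ which vanishes at the origin and is $o(|x|)$ at infinity. For $R\geq1$ the field $E_{R,\infty}[\rho]:=E[\rho]-E_{0,R}[\rho]$ is smooth, and
\begin{equation}\label{low}
\begin{split}
\|\nabla E_{R,\infty}[\rho]\|_{L^\infty}&\leq CN_R(\rho),\\
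|E_{R,\infty}[\rho](x)-E_{R,\infty}[\rho](y)|&\leq CN_R(\rho)h_R(|x-y|),
\end{split}
\end{equation}
where $C$ depends only on $d$ and $\alpha$.
\end{lemma}
\begin{proof}
We write $G_s$ as a superposition of indicator functions of balls:
\begin{equation*}
G_s\ast(\rho-1)(x)=\int_0^\infty\frac{r}{2s}\,\frac{e^{-r^2/4s}}{(4\pi s)^{d/2}}\int_{B(x,r)}(\rho-1)\,dr.
\end{equation*}
Using also $\nabla^kG_s=\nabla^kG_{s/2}\ast G_{s/2}$, we obtain for $s\geq R^2$ and $k\geq0$
\begin{equation*}
\|\nabla^kG_s\ast(\rho-1)\|_{L^\infty}\leq C_kN_R(\rho)R^{1-\alpha}s^{(\alpha-1-k)/2}.
\end{equation*}
Hence the integral
\begin{equation}\label{Eformula}
E[\rho](x)=-\sigma\int_0^\infty\big(\nabla G_s\ast\rho(x)-\nabla G_s\ast\rho(0)\big)\,ds
\end{equation}
converges locally uniformly. It is curl-free, and it has the required divergence because $\Delta G_s=\partial_sG_s$. The case $k=2$ gives the first bound in (\ref{low}). The second follows from
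\begin{equation*}
\int_0^\infty s^{(\alpha-1)/2}\min\{s^{-1/2},|x-y|s^{-1}\}\,ds=C|x-y|^\alpha.
\end{equation*}
The difference of two fields as in the statement is harmonic and sublinear, and vanishes at the origin, so it is zero.
\end{proof}

If $\|\rho\|_{L^\infty}$ and $N_1(\rho)$ are at most $A$, then (\ref{bern}) and (\ref{low}) show that $E=E[\rho]$ satisfies, for every $L\geq2$,
\begin{equation}\label{moduli}
|E(x)-E(y)|\leq CA\min\big\{h_1(|x-y|),\ |x-y|\log L+L^{-1}\big\}.
\end{equation}
In particular $E$ is log-Lipschitz. By dominated convergence in (\ref{Eformula}), weak-$\ast$ convergence of such densities implies locally uniform convergence of their fields.

The next lemma shows that $N_R$ is stable under displacements which vary slowly, however large they are. Its first part is McShane's extension formula.

\begin{lemma}\label{move}
Let $f\in\X_M$ have density $\rho$, and let $\xi:\supp f\to\R^d$ be continuous, with $|\xi_a-\xi_{a'}|\leq\eta h_R(|x_a-x_{a'}|)$ for all $a,a'$.

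(i) There is a map $\bar\xi:\R^d\to\R^d$ with Lipschitz constant at most $\sqrt d\,\eta$ such that $|\xi_a-\bar\xi(y)|\leq\sqrt d\,\eta h_R(|x_a-y|)$ for all $a$ and $y$.

(ii) If $\sqrt d\,\eta\leq1/2$, the image $\rho'$ of $f\,da$ under $a\mapsto x_a+\xi_a$ satisfies $N_R(\rho')\leq C(N_R(\rho)+\eta)$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Define the components of $\bar\xi$ by $\bar\xi^i(y)=\inf_{a'}\{\xi^i_{a'}+\eta h_R(|y-x_{a'}|)\}$. The choice $a'=a$ and the subadditivity of $h_R$ give $|\bar\xi^i(y)-\xi^i_a|\leq\eta h_R(|y-x_a|)$. Each $\bar\xi^i$ is $\eta$-Lipschitz. This proves (i).

For (ii), fix a ball $B(x,r)$. Since $\bar\xi$ is a contraction, there is $y$ with $y+\bar\xi(y)=x$. Then
\begin{equation*}
\big||x_a+\xi_a-x|-|x_a-y|\big|\leq\sqrt d\,\eta h_R(|x_a-y|).
\end{equation*}
If $|x_a+\xi_a-x|<r$, this and (\ref{hprop}) give $|x_a-y|\leq2r+R$, and so $h_R(|x_a-y|)\leq2h_R(r)$. With $r_\pm=r\pm2\sqrt d\,\eta h_R(r)$, it follows that
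\begin{equation*}
\int_{B(y,r_-)}\rho\leq\int_{B(x,r)}\rho'\leq\int_{B(y,r_+)}\rho,
\end{equation*}
where the first ball is empty if $r_-\leq0$. We conclude by noting that $R+r_+\leq2(R+r)$, and that the volumes of the three balls differ by at most $C\eta(R+r)^{d-1}h_R(r)$.
\end{proof}

\section{Properties of solutions to the Vlasov-Poisson system with nondecaying density}\label{Props}

\begin{definition}
A solution to $(VP)$ on $[0,T]$ is a distributional solution $(f,E)$ such that $f$ is weak-$\ast$ continuous in time with values in some $\X_M$, $E$ is continuous, and $E(t,x)=o(|x|)$ for each $t$. It is {\em normalized} if $E(t,0)=0$ for all $t$, that is, if $E=E[\rho]$.
\end{definition}

The system determines the field only up to a function of time, which amounts to a choice of frame. Given any solution, let $\ddot z=E(t,z)$ with $z(0)=\dot z(0)=0$. Then $f(t,x+z,v+\dot z)$ and $E(t,x+z)-\ddot z$ form a normalized solution with the same data. We therefore consider only normalized solutions.

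By (\ref{moduli}) and Osgood's Lemma, the characteristics
\begin{equation*}
\dot X_a=V_a,\qquad\dot V_a=E(t,X_a),\qquad(X_a,V_a)(0)=a
\end{equation*}
form a flow of measure-preserving homeomorphisms. The field $(v,E)$ is divergence-free, lies in $L^\infty_tW^{1,1}_{loc}$, and grows at most linearly. For such fields, bounded solutions of the transport equation are unique \cite{DL}, so $f$ is constant along characteristics. From now on $a$ ranges over $\supp f^0$, and $\xi_a=X_a-x_a$.

Our first use of the splitting into three frequency ranges gives uniqueness.

\begin{theorem}\label{unique}
Let $(f,E)$ and $(\tilde f,\tilde E)$ be normalized solutions on $[0,T]$ with values in $\X_M$. Assume that their initial data are supported in $\{|v|\leq M\langle x\rangle^\alpha\}$ and agree for $|x|<L$, where $L\geq2$. Then for $\beta\in(\alpha,1)$, $t\leq T$ and $x\in\R^d$,
\begin{equation*}
|E(t,x)-\tilde E(t,x)|\leq CL^{\alpha-\beta}e^{C\sqrt{\log L}}\langle x\rangle^\beta,
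\end{equation*}
where $C$ depends only on $d,\alpha,\beta,M$ and $T$. In particular, a normalized solution is determined by its initial data.
\end{theorem}
\begin{proof}
By (\ref{moduli}), $|E|+|\tilde E|\leq C\langle x\rangle^\alpha$, so we may assume that $L$ is large. Gronwall's Lemma gives $|X_a|\leq C\langle x_a\rangle$, hence $|\xi_a|\leq C\langle x_a\rangle^\alpha$. Thus $\langle X_a\rangle$ is comparable to $\langle x_a\rangle$, and so is $\langle\tilde X_a\rangle$. Set $L'=L/\log L$, $\theta=\rho-\tilde\rho$, and
\begin{equation*}
\delta(t)=\sup_{|x_a|<L}\langle x_a\rangle^{-\beta}|X_a(t)-\tilde X_a(t)|.
\end{equation*}
We claim that
\begin{equation}\label{Ediff}
|E-\tilde E|(t,x)\leq C\big(\delta(t)\log L+(L')^{\alpha-\beta}\big)\langle x\rangle^\beta.
\end{equation}
This is clear for $|x|>L'$. For $|x|\leq L'$ we use (\ref{Eformula}) with $s=r^2$. The range $r<1/L$ contributes at most $C/L$ by (\ref{bern}). The range $r>L'$ contributes at most $C|x|(L')^{\alpha-1}$ by (\ref{low}) and (\ref{hprop}). Both are consistent with (\ref{Ediff}).

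In the middle range, the particles with $|x_a|\geq L$ lie at distance at least $cr\log L$ from $x$ and from $0$. By the Gaussian decay of $G_s$ they contribute at most $C/L$. Let $\theta'$ be the part of $\theta$ carried by the other particles. For $k=1,2$ we have
\begin{equation*}
|\nabla^kG_s(y)-\nabla^kG_s(y')|\leq Cr^{-d-k-1}|y-y'|\big(e^{-|y|/r}+e^{-|y'|/r}\big).
\end{equation*}
We take $y=x-X_a$ and $y'=x-\tilde X_a$ and integrate against $f^0\,da$. Since both densities are bounded, this yields
\begin{equation*}
|\nabla^kG_s\ast\theta'(x)|\leq C\delta\,r^{-k-1}(\langle x\rangle+r)^\beta.
\end{equation*}
We use $k=1$ for $r\leq\langle x\rangle$, and $k=2$ on the segment from $0$ to $x$ for $r>\langle x\rangle$. The contribution of $\theta'$ is then at most
\begin{equation*}
C\delta\langle x\rangle^\beta\int_{1/L}^{L'}\frac{dr}r+C\delta|x|\int_{\langle x\rangle}^\infty r^{\beta-2}\,dr,
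\end{equation*}
which proves (\ref{Ediff}).

We now subtract the equations for the two characteristics. By (\ref{Ediff}) and (\ref{moduli}),
\begin{equation*}
\delta(t)\leq C\int_0^t(t-t')\big(\delta(t')\log L+(L')^{\alpha-\beta}\big)\,dt'.
\end{equation*}
Comparison with a hyperbolic cosine gives $\delta\leq C(L')^{\alpha-\beta}e^{C\sqrt{\log L}}$, and (\ref{Ediff}) gives the stated estimate. Two solutions with the same data satisfy the hypotheses for some $M$ and every $L$, so their fields and flows coincide.
\end{proof}

Next we show that the low frequencies alone cannot cause a breakdown. What has to be controlled is the impulse delivered by the remaining frequencies,
\begin{equation*}
I_R(t)=\sup_a\left|\int_0^tE_{0,R}[\rho(t')](X_a(t'))\,dt'\right|.
\end{equation*}
By (\ref{bern}), $I_R$ is a continuous function of $t$.

\begin{lemma}\label{large}
There are positive constants $c_0$ and $C_0$, depending only on $d,\alpha$ and $T$, with the following property. Let $f$ be a normalized solution on $[0,t_1]$, with $t_1\leq T$ and $f^0\in\X_M$. Let $R\geq1$, and let $\kappa$ be a nondecreasing function such that
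\begin{equation*}
MR^{\alpha-1}\leq\kappa\leq c_0\qquad\text{and}\qquad I_R\leq R\kappa\qquad\text{on }[0,t_1].
\end{equation*}
Then $N_R(\rho(t))\leq C_0\kappa(t)$ and $f(t)\in\X_{M'}$ on $[0,t_1]$, where $M'$ depends only on $d,\alpha,T,M$ and $R$.
\end{lemma}
\begin{proof}
Let $\eta(t)$ and $\nu(t)$ be the suprema over $a,a'$ of
\begin{equation*}
\frac{|\xi_a-\xi_{a'}|}{h_R(|x_a-x_{a'}|)}\qquad\text{and}\qquad\frac{|V_a-V_{a'}|}{h_R(|x_a-x_{a'}|)},
\end{equation*}
respectively. The definition of a solution and Gronwall's Lemma show that $\langle X_a-X_{a'}\rangle/\langle x_a-x_{a'}\rangle$ is bounded. Hence $\nu$ is bounded, $\eta$ is continuous, and $\eta(t)\leq\int_0^t\nu$.

As long as $\sqrt d\,\eta\leq1/2$, the numbers $R+|X_a-X_{a'}|$ and $R+|x_a-x_{a'}|$ are within a factor $2$ of each other, and Lemma \ref{move} gives $N_R(\rho)\leq C(\kappa+\eta)$. Writing $E=E_{0,R}+E_{R,\infty}$ and using (\ref{hprop}) and (\ref{low}), we obtain
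\begin{equation*}
\nu(t)\leq3\kappa(t)+C\int_0^t(\kappa+\eta).
\end{equation*}
Gronwall's Lemma gives $\eta+\nu\leq C\kappa$. If $c_0$ is small, the condition $\sqrt d\,\eta\leq1/2$ therefore persists on $[0,t_1]$. Both conclusions follow, since $h_R\leq Rh_1$ and $N_1\leq R^dN_R$.
\end{proof}

\begin{theorem}\label{local}
Every $f^0\in\X_M$ generates a unique maximal normalized solution, defined on an interval $[0,T^\ast)$ with $T^\ast\geq\tau(d,\alpha,M)>0$. If $T^\ast<\infty$, then $\rho$ is unbounded on $[0,T^\ast)\times\R^d$.
\end{theorem}
\begin{proof}
Consider the set of functions $\rho$ on $(0,\tau)\times\R^d$ with $0\leq\rho\leq A$ and $N_1(\rho(t))\leq A$ for almost every $t$. It is convex, and it is compact and metrizable in the weak-$\ast$ topology. Given such a $\rho$, transport $f^0$ along the characteristics of $E[\rho]$ to obtain a function $f'$ with density $\rho'$. If $\tau$ is small in terms of $A$ and $M$, then (\ref{moduli}) and a continuity argument for each pair $a,a'$ give
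\begin{equation*}
|V_a-V_{a'}|\leq2Mh_1(|x_a-x_{a'}|),\qquad|\xi_a-\xi_{a'}|\leq\frac{h_1(|x_a-x_{a'}|)}{2\sqrt d}.
\end{equation*}
By Lemma \ref{move}, $f'(t)\in\X_{CM}$ with $C$ independent of $A$. Thus $\rho\mapsto\rho'$ preserves our set if $A$ is a large multiple of $M^{d+1}$.

This map is continuous. Indeed, if $\rho_k\to\rho$ weak-$\ast$, then the time integrals of $E[\rho_k]$ converge locally uniformly, and these fields have a common modulus of continuity in $x$. By the Arzel\`a-Ascoli theorem and uniqueness for the limiting equation, the characteristics converge locally uniformly. The particles which reach a given bounded set start in a bounded set independent of $k$, so $\rho_k'\to\rho'$ weak-$\ast$. The Schauder-Tychonoff theorem now provides a fixed point, which is a solution. It is unique by Theorem \ref{unique}.

Suppose that $T^\ast<\infty$ and $\rho$ is bounded. Take $c_0$ from Lemma \ref{large} with $T=1$, and move the initial time to a time $t_0$ close to $T^\ast$. By (\ref{bern}), if $T^\ast-t_0$ is small enough, then $I_R\leq Rc_0$ on $[t_0,T^\ast)$ for every $R$. For $R$ large, Lemma \ref{large} applies with $\kappa=c_0$. Thus $f(t)$ stays in a fixed $\X_{M'}$, and the solution extends beyond $T^\ast$, a contradiction.
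\end{proof}

\section{Statement and Proof of the Main Result}\label{Main}
\noindent From here on $d=2$.

\begin{theorem}\label{main}
Let $d=2$, $\sigma=\pm1$, $\alpha\in(0,1)$, and $f^0\in\X_M$. Then $(VP)$ has a unique normalized solution, defined for all $t\geq0$. For each $T>0$ there is a constant $M'$, depending only on $\alpha$, $M$ and $T$, such that $f(t)\in\X_{M'}$ for all $t\leq T$.
\end{theorem}

For periodic data in $\X_M$, the theorem gives a bound on the density which is independent of the period.

\begin{remark}\label{sharp}
The condition $\alpha<1$ cannot be removed. Let $\phi\geq0$ be smooth and compactly supported in $\R^2$, with integral $m$, and let $\ddot p=\sigma(m-p)$, $p(0)=1$, $\dot p(0)=0$. As long as $p>0$,
\begin{equation*}
f=\phi(pv_1-\dot px_1,v_2),\qquad\rho=m/p,\qquad E=(\sigma(\rho-1)x_1,0)
\end{equation*}
solves $(VP)$, and $f(t)$ lies in the classes defined with $\alpha=1$. For $\sigma=1$ and $m=1/3$ we have $p=(1+2\cos t)/3$. For $\sigma=-1$ and $m=2$ we have $p=2-\cosh t$. In both cases the density becomes infinite in finite time.
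\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$. In the rest of the paper, constants $C$ and the meaning of ``$R$ large'' depend only on $\alpha$, $M$ and $T$. We set
\begin{equation*}
n=\log R,\quad\lambda=n^{2/3},\quad\ell=R^{0.01},\quad\gamma=\frac{1-\alpha}{200},\quad\kappa(t)=R^{-\gamma}e^{\lambda t}.
\end{equation*}
Then $\ell^{\alpha-1}=R^{-2\gamma}$. For $R$ large we have $MR^{\alpha-1}\leq\kappa\leq R^{-3\gamma/4}\leq c_0$ on $[0,T]$. The theorem follows from the next proposition.

\begin{prop}\label{improve}
Let $R$ be large, and let $t_1\leq T$ with $t_1<T^\ast$. If $I_R\leq R\kappa$ on $[0,t_1]$, then $I_R\leq\frac12R\kappa$ on $[0,t_1]$.
\end{prop}

Indeed, $I_R$ is continuous and $I_R(0)=0$, so the proposition implies that $I_R\leq R\kappa$ on $[0,T]\cap[0,T^\ast)$. By Lemma \ref{large}, $f(t)$ stays in a fixed $\X_{M'}$ on this interval. Theorem \ref{local} then gives $T^\ast>T$.
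\end{proof}

\begin{proof}[Proof of Proposition \ref{improve}]
All times below lie in $[0,t_1]$.

{\em The reference fluid.} Let $\bar\rho^0(x)$ be the mean of $\rho^0$ over $B(x,\ell)$. We apply Lemma \ref{move}(i) to $a\mapsto v_a$, with $\ell$ in place of $R$ and $\eta=M\ell^{\alpha-1}$, and mollify at scale one. This gives a smooth field $u^0$, and we have
\begin{equation}\label{data}
\|\bar\rho^0-1\|_{L^\infty}+\|\nabla u^0\|_{L^\infty}\leq CR^{-2\gamma},\qquad|v_a-u^0(x_a)|\leq C\ell.
\end{equation}
Given a function $\bar\rho$ with $|\bar\rho(t,x)-1|\leq\kappa(t)$, define $F$ and $\Phi$ by
\begin{gather*}
F=E_{R,\infty}[\rho]+E_{1,R}[\bar\rho],\\
\partial_t^2\Phi=F(t,\Phi),\qquad\Phi(0,y)=y,\qquad\partial_t\Phi(0,y)=u^0(y).
\end{gather*}
The low frequencies of $F$ are those of the true solution. Lemma \ref{large}, (\ref{low}) and (\ref{bern}) give
\begin{equation}\label{Fbound}
\|\nabla F\|_{L^\infty}\leq Cn\kappa\leq1,\qquad\|E_{1,R}[\bar\rho]\|_{L^\infty}\leq CR\kappa.
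\end{equation}
Differentiating the equation for $\Phi$ in $y$, we first get $|\nabla\Phi|\leq C$, and then
\begin{equation*}
|\nabla\partial_t\Phi|\leq Cn\kappa,\qquad|\nabla\Phi-Id|\leq C\big(R^{-2\gamma}+n\lambda^{-2}\kappa\big)\leq Cn^{-1/3}\kappa.
\end{equation*}
Thus $\Phi(t,\cdot)$ is a diffeomorphism of the plane. The image of $\bar\rho^0$ under it has density $(\bar\rho^0/\det\nabla\Phi)\circ\Phi^{-1}$, which for $R$ large is again within $\kappa$ of $1$. As in the proof of Theorem \ref{local}, this density depends weak-$\ast$ continuously on $\bar\rho$. By the Schauder-Tychonoff theorem we may therefore choose $\bar\rho$ equal to it. The $C^1$ field $u=\partial_t\Phi\circ\Phi^{-1}$ then satisfies
\begin{equation}\label{fluid}
\partial_t\bar\rho+\dv(\bar\rho u)=0,\quad\partial_tu+u\cdot\nabla u=F,\quad\|\nabla u\|_{L^\infty}\leq R^{-\gamma/2}.
\end{equation}

{\em Motion relative to the fluid.} Set $\theta=\rho-\bar\rho$ and $w_a=V_a-u(t,X_a)$. By (\ref{fluid}),
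\begin{equation}\label{weq}
\dot w_a=\mathcal E(X_a)-(w_a\cdot\nabla)u(X_a),\quad\mathcal E:=E-F=E_{0,R}[\rho]-E_{1,R}[\bar\rho].
\end{equation}
To pair particles with fluid elements we use labels $b=(a,z)$, where $z\in B(0,\ell)$, and the measure $d\mu=f^0(a)\,da\,dz/(\pi\ell^2)$. We write $X_b,V_b,w_b$ for $X_a,V_a,w_a$, and we set
\begin{equation*}
Y_b=\Phi(t,x_a+z),\qquad\zeta_b=X_b-Y_b.
\end{equation*}
The images of $\mu$ under $X$ and $Y$ are $\rho$ and $\bar\rho$, and
\begin{equation}\label{zetaeq}
|\dot\zeta_b|\leq|w_b|+|\zeta_b|,\qquad|\zeta_b(0)|+|w_b(0)|\leq C\ell.
\end{equation}
We integrate (\ref{weq}) in time and use the hypothesis on $I_R$, (\ref{Fbound}) and Gronwall's Lemma. This gives $|w_b|+|\zeta_b|\leq C(\ell+R\kappa)$. Since $f\leq M$, for $R$ large we have
\begin{equation}\label{crude}
|w_b|\leq R,\qquad|\zeta_b|\leq R,\qquad\rho\leq CR^2,\qquad\bar\rho\leq2.
\end{equation}

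The following lemma says that, in mean square, the relative velocities are much smaller than $R$. We prove it in Section \ref{KeyProof}.

\begin{lemma}\label{key}
Let $R$ be large and $W=R^{2.06}$. For all $t\leq t_1$, $y\in\R^2$ and $r\in[1,R]$,
\begin{gather}
\int_{|X_b-y|<R}|w_b|^2\,d\mu\leq W,\label{keya}\\
\int_{B(y,r)}\rho\leq C(r^2+W^{1/2}),\qquad\|E_{r,R}[\theta]\|_{L^\infty}\leq CW^{1/2}r^{-1}.\label{keyb}
\end{gather}
\end{lemma}

{\em A pointwise bound on the force.} For $1\leq r\leq R$ we have $\mathcal E=E_{0,r}[\rho]-E_{1,r}[\bar\rho]+E_{r,R}[\theta]$. Computing the kernel of $E_{0,r}$ and using (\ref{bern}) and (\ref{keyb}), we find
\begin{equation}\label{split}
|\mathcal E(x)|\leq\int\frac{e^{-|x-x'|^2/4r^2}}{2\pi|x-x'|}\rho(x')\,dx'+Cr+CW^{1/2}r^{-1}.
\end{equation}
By (\ref{crude}), the region $|x-x'|<R^{-2}$ contributes at most $C$ to the integral. Since $f\leq M$, we have $\rho^2\leq C\int|v-u|^2f\,dv$. By (\ref{keya}), the $L^2$-norm of $\rho$ on any unit disc is therefore at most $CW^{1/2}$. Taking $r=1$ and applying the Cauchy-Schwarz inequality on unit discs gives
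\begin{equation}\label{pointwise}
\|\mathcal E\|_{L^\infty}\leq C(nW)^{1/2}\leq R^{1.04}.
\end{equation}

{\em The force on a fast particle.} We need a bound smaller than $R$, and we obtain it by averaging in time. Let $\tau=R^{-1/2}$, and suppose that $|w_a|\geq R^{0.9}$ on $[t_0,t_0+\tau]$. We claim that
\begin{equation}\label{fast}
\int_{t_0}^{t_0+\tau}|\mathcal E(X_a)|\,dt\leq CnR^{0.83}\tau.
\end{equation}
We use (\ref{split}) with $r=R^{0.2}$. Its last two terms are at most $CR^{0.83}$. By (\ref{crude}) and the Gaussian decay, the region $|x-x'|>R^{1/2}$ contributes at most $C$. With $Z_b=X_a-X_b$, it remains to bound
\begin{equation}\label{encounters}
\int\int_{t_0}^{t_0+\tau}\frac{{\bf 1}_{\{R^{-2}\leq|Z_b|\leq R^{1/2}\}}}{|Z_b|}\,dt\,d\mu(b).
\end{equation}
Since $|\dot Z_b|\leq2R+|Z_b|$, every label which contributes to (\ref{encounters}) has $|Z_b|\leq CR^{1/2}$ on the whole interval. By (\ref{keyb}), these labels have total measure at most $CR^{1.03}$. For them, (\ref{Fbound}) and (\ref{pointwise}) give $|\ddot Z_b|\leq2R^{1.04}+|Z_b|$, so $\dot Z_b$ varies by at most $R^{0.6}$ over the interval. We divide them into two groups.

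If $|\dot Z_b(t_0)|\geq R^{0.7}$, the component of $Z_b$ in the direction of $\dot Z_b(t_0)$ increases at a rate of at least $R^{0.7}/2$. Taking this component as the variable of integration, we see that the inner integral in (\ref{encounters}) is at most $CnR^{-0.7}$. This group contributes at most $CnR^{0.33}=CnR^{0.83}\tau$.

For the other labels, $|V_b-V_a|\leq2R^{0.7}$ on the whole interval, and hence $|w_b|\geq R^{0.9}/2$. At each time their spatial density $\rho'$ therefore satisfies $\|\rho'\|_{L^\infty}\leq CR^{1.4}$ and, by (\ref{keya}), $\|\rho'\|_{L^1}\leq CWR^{-1.8}$. It follows that
\begin{equation*}
\int\frac{\rho'(x')}{|X_a-x'|}\,dx'\leq C\|\rho'\|_{L^1}^{1/2}\|\rho'\|_{L^\infty}^{1/2}\leq CR^{0.83}.
\end{equation*}
This proves (\ref{fast}).

{\em Conclusion.} Suppose that $|w_a(t)|>R^{0.9}$, and let $t'$ be the last time before $t$ at which $|w_a|=R^{0.9}$. Such a time exists by (\ref{zetaeq}). We cut $[t',t]$ into intervals of length $\tau$, on which we use (\ref{fast}), and one shorter interval, on which we use (\ref{pointwise}). Then (\ref{weq}) and Gronwall's Lemma give $|w_a(t)|\leq CR^{0.9}$. This bound thus holds for all $a$ and $t$. Finally, by (\ref{weq}),
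\begin{equation*}
\int_0^tE_{0,R}[\rho](X_a)=w_a(t)-w_a(0)+\int_0^t\big((w_a\cdot\nabla)u+E_{1,R}[\bar\rho]\big)(X_a).
\end{equation*}
By (\ref{Fbound}), we get $I_R(t)\leq CR^{0.9}+C\lambda^{-1}R\kappa(t)$. Since $\kappa\geq R^{-\gamma}$ and $\gamma<0.1$, this is at most $\frac12R\kappa(t)$ for $R$ large.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{KeyProof}
We keep the notation of the previous proof, from which we use only (\ref{fluid})--(\ref{crude}). We localize at the scale $S=R\ell$, which is slightly larger than the range of the force $\mathcal E$. Set
\begin{equation*}
\K(t)=\sup_y\int_{|X_b-y|<S}|w_b|^2\,d\mu,\qquad\D(t)=\sup_y\int_{|X_b-y|<S}|\zeta_b|^2\,d\mu.
\end{equation*}
Since $|\zeta_b|\leq R$ and $\bar\rho\leq2$, we have
\begin{equation}\label{mass}
\int_{B(y,r)}\rho\leq C(R+r)^2\qquad\text{for all }y\text{ and }r.
\end{equation}
In particular $\K$ and $\D$ are bounded functions, and $\K(0)+\D(0)\leq CS^2\ell^2$ by (\ref{zetaeq}). We also let $J=\int(v-u)f\,dv$, so that
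\begin{equation}\label{thetaeq}
\partial_t\theta+\dv(\theta u+J)=0.
\end{equation}

We first estimate $\theta$ at a single wavelength $r$, with constants independent of $r$. This is the local $\dot B^{-1}_{2,\infty}$ bound described in Section \ref{Intro}. It is special to two dimensions.

\begin{lemma}\label{besov}
Let $0<r\leq R$. Then $\int_{B(y,r)}\rho\leq C(r^2+\D^{1/2})$ for all $y$. Moreover, let $k$ be a kernel such that
\begin{equation}\label{kernel}
|k(x,x')|+r|\nabla_{x'}k(x,x')|\leq e^{-|x-x'|/r},
\end{equation}
and write $k\theta(x)=\int k(x,x')\theta(x')\,dx'$.

(i) We have $\|k\theta\|_{L^\infty}\leq C\D^{1/2}$.

(ii) If $k(x,x')=0$ whenever both $x$ and $x'$ lie outside a fixed disc of radius $2S$, then $\int|J||k\theta|\leq CR(\K\D)^{1/2}$.

(iii) If, in addition, $r\nabla_xk$ satisfies (\ref{kernel}), then $|\int\theta\,k\theta|\leq C\D$.
\end{lemma}
\begin{proof}
Partition the plane into a grid of squares $q$ of side $r$. Let $A_q$ be the set of labels for which $X_b\in q$ or $Y_b\in q$, and set
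\begin{equation*}
m_q=\int_{A_q}\min\{1,|\zeta_b|/r\}\,d\mu,\qquad D_q=\int_{A_q}|\zeta_b|^2\,d\mu.
\end{equation*}
We claim that $m_q\leq CD_q^{1/2}$. If $L\geq r$, $b\in A_q$ and $|\zeta_b|\leq L$, then $Y_b$ lies within distance $L$ of $q$. Since $\bar\rho\leq2$, such labels have measure at most $CL^2$. Taking $L=r$ and using the Cauchy-Schwarz inequality, we see that the labels with $|\zeta_b|\leq r$ contribute at most $CD_q^{1/2}$ to $m_q$. For the others, Chebyshev's inequality gives
\begin{equation*}
\mu\{b\in A_q:|\zeta_b|>r\}\leq CL^2+D_qL^{-2}\qquad\text{for every }L>0,
\end{equation*}
where the first term is not needed if $L<r$. The choice $L^4=D_q$ proves the claim.

Each label belongs to at most two of the sets $A_q$, and $|\zeta_b|\leq S$. Also, by (\ref{mass}), $(\int_q|J|)^2\leq CR^2\int_{X_b\in q}|w_b|^2\,d\mu$. Summing over the squares which meet any given disc of radius $CS$, we obtain
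\begin{equation}\label{squares}
\sum m_q^2\leq C\D,\qquad\sum\Big(\int_q|J|\Big)^2\leq CR^2\K.
\end{equation}
The first statement of the lemma follows, because $\int_q\rho\leq Cr^2+m_q$.

Let $\psi$ be an exponentially decaying $C^1$ function, and let $3q$ be the union of $q$ and its eight neighbors. We have $\int\psi\theta=\int(\psi(X_b)-\psi(Y_b))\,d\mu$. We use the mean value theorem when $|\zeta_b|\leq r$, and we bound the two terms separately otherwise. This gives
\begin{equation}\label{test}
\left|\int\psi\theta\right|\leq2\sum_qm_q\sup_{3q}\big(|\psi|+r|\nabla\psi|\big).
\end{equation}
We apply (\ref{test}) in the variable $x'$, and for (iii) a second time in the variable $x$. Each of the three quantities to be estimated is then at most
\begin{equation*}
C\sum_{j\in\Z^2}e^{-|j|}\sum_qc_q\,m_{q+rj},
\end{equation*}
where $c_q={\bf 1}_q(x)$ in (i), $c_q=\int_q|J|$ in (ii), and $c_q=m_q$ in (iii). In (i) the inner sum has one term. In (ii) and (iii), the support condition restricts it to the squares which meet one of two discs of radius $CS$, depending on $j$. We conclude by the Cauchy-Schwarz inequality and (\ref{squares}).
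\end{proof}

We now separate the high frequencies as in (\ref{3terms}). Let
\begin{equation*}
g=\int_{R^{-2}}^Rg_r\,\frac{dr}r,\qquad g_r(x)=\frac1{2\pi}e^{-|x|^2/4r^2},
\end{equation*}
so that $E_{R^{-2},R}[\theta]=-\sigma\nabla g\ast\theta$. The measure $dr/r$ has total mass $3n$ on this range. By (\ref{weq}), $\mathcal E-E_{R^{-2},R}[\theta]=E_{0,R^{-2}}[\theta]+E_{0,1}[\bar\rho]$. Thus (\ref{bern}) and (\ref{crude}) give
\begin{equation}\label{high}
\|\mathcal E+\sigma\nabla g\ast\theta\|_{L^\infty}\leq C.
\end{equation}

Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on the unit disc and supported in the disc of radius $2$. Let $y(t)$ be any trajectory of $u$, and set $\chi(t,x)=\chi_0((x-y(t))/S)$. The material derivative $\chi^\bullet=\partial_t\chi+u\cdot\nabla\chi$ equals $(u(x)-u(y(t)))\cdot\nabla\chi$. By (\ref{fluid}) and (\ref{crude}),
\begin{equation}\label{cutoff}
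|\chi^\bullet|+S|\nabla\chi^\bullet|\leq CR^{-\gamma/2},\qquad\Big|\frac d{dt}\chi(t,X_b)\Big|\leq C\,{\bf 1}_{\{|X_b-y(t)|\leq2S\}}.
\end{equation}
We define the localized kinetic and potential energies
\begin{equation*}
K=\frac12\int\chi(X_b)|w_b|^2\,d\mu,\qquad P=\frac12\iint\chi(x)g(x-x')\theta(x)\theta(x')\,dx\,dx'.
\end{equation*}
We apply Lemma \ref{besov}(iii) to a fixed multiple of $\chi(x)g_r(x-x')$ and integrate in $r$ to get
\begin{equation}\label{Pbound}
|P|\leq Cn\D.
\end{equation}
By (\ref{weq}), (\ref{high}), (\ref{cutoff}) and (\ref{mass}),
\begin{equation}\label{Kdot}
\Big|\dot K+\sigma\int\chi J\cdot(\nabla g\ast\theta)\Big|\leq C(\K+S^2).
\end{equation}
Since $g$ is smooth with Gaussian decay, we can differentiate $P$ by means of (\ref{thetaeq}). Exchanging $x$ and $x'$ in the term which contains $J(x')$, we find
\begin{equation}\label{Pdot}
\dot P=\int\chi J\cdot(\nabla g\ast\theta)+\frac12\int_{R^{-2}}^R\Big(\int\theta\,k_r\theta+\int J\cdot k_r'\theta\Big)\frac{dr}r,
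\end{equation}
with the commutator kernels
\begin{align*}
k_r(x,x')&=\chi^\bullet(x)g_r(x-x')+\chi(x)\big(u(x)-u(x')\big)\cdot\nabla g_r(x-x'),\\
k_r'(x,x')&=\nabla\chi(x)g_r(x-x')+\big(\chi(x')-\chi(x)\big)\nabla g_r(x-x').
\end{align*}
The mixed derivative $\nabla_x\nabla_{x'}k_r$ contains only first derivatives of $u$. By (\ref{fluid}) and (\ref{cutoff}), $k_r$ is therefore $CR^{-\gamma/2}$ times a kernel as in Lemma \ref{besov}(iii). Likewise $k_r'$ is $CS^{-1}$ times a kernel as in Lemma \ref{besov}(ii). For $R$ large, the last term in (\ref{Pdot}) is thus bounded in absolute value by
\begin{equation*}
Cn\big(R^{-\gamma/2}\D+\ell^{-1}(\K\D)^{1/2}\big)\leq C(\K+\D).
\end{equation*}
Combining this with (\ref{Kdot}), we obtain
\begin{equation*}
\Big|\frac d{dt}(K+\sigma P)\Big|\leq C(\K+\D+S^2).
\end{equation*}

We integrate in time and use (\ref{Pbound}), which does not depend on the sign of $\sigma$. At a given time every point of the plane lies on a trajectory of $u$, so we may take the supremum over $y(t)$. This gives
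\begin{equation}\label{Kineq}
\K(t)\leq CnS^2\ell^2+Cn\D(t)+C\int_0^t(\K+\D).
\end{equation}
In the same way, differentiating $\int\chi(X_b)|\zeta_b|^2\,d\mu$ and using (\ref{zetaeq}) and (\ref{cutoff}) gives
\begin{equation}\label{Dineq}
\D(t)\leq CS^2\ell^2+C\int_0^t\big(\D+(\K\D)^{1/2}\big).
\end{equation}
Let $H=\K+n\D$, and note that $n(\K\D)^{1/2}\leq\sqrt n\,H$. Substituting (\ref{Dineq}) into (\ref{Kineq}), we find
\begin{equation*}
H(t)\leq CnS^2\ell^2+C\sqrt n\int_0^tH.
\end{equation*}
Since $S^2\ell^2=R^{2.04}$ and $n=\log R$, Gronwall's Lemma yields, for $R$ large,
\begin{equation*}
H(t)\leq CnR^{2.04}e^{C\sqrt n}\leq R^{2.06}=W.
\end{equation*}
This proves (\ref{keya}) and, by Lemma \ref{besov}, the first inequality in (\ref{keyb}). For the second, Lemma \ref{besov}(i) gives $\|\nabla g_{r'}\ast\theta\|_{L^\infty}\leq CW^{1/2}/r'$, and we integrate this against $dr'/r'$ over $[r,R]$. Lemma \ref{key} is proved, and with it Theorem \ref{main}. \qed

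\end{document}
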